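\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\wg}{\widehat{\mathfrak{g}}}
\newcommand{\wh}{\widehat{\mathfrak{h}}}
\newcommand{\wn}{\widehat{\mathfrak{n}}_-}
\newcommand{\wW}{\widehat{W}}
\newcommand{\wS}{\widehat{\mathcal{S}}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\rO}{\overline{\mathcal{O}}}
\newcommand{\rdel}{\overline{\Delta}}
\newcommand{\rP}{\overline{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
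\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\up}{\mathbin{\uparrow}}
\newcommand{\down}{\mathbin{\downarrow}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\St}{\operatorname{star}}

\begin{document}

\title[Critical level and the small quantum group]{The restricted category $\OC$ at the critical level and the small quantum group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{critical representations of affine Kac--Moody algebras, restricted category $\OC$, small quantum group}

\begin{abstract}
The restricted category $\OC$ of an affine Kac--Moody algebra at the critical level has been expected to be a category of graded modules over a small quantum group. For a regular block we show that this is true if and only if the integral root system is a sum of copies of $A_1$. We then prove a corrected statement for all regular blocks, integral or not. The natural deformations of the two categories are equivalent, but the equivalence interchanges the Cartan subalgebra and the center.
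\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a simple complex Lie algebra with Cartan subalgebra $\h$, and let $\wg$ be its untwisted affine Kac--Moody algebra. At the critical level the Feigin--Frenkel center acts on the category $\OC$ of $\wg$. Arakawa and Fiebig \cite{AF1,AF2} call a module \emph{restricted} if it is annihilated by all homogeneous central elements of non-zero degree. Their program, which goes back to Lusztig \cite{Lu}, is to describe the restricted category $\rO$ in the way Andersen, Jantzen and Soergel \cite{AJS} described the small quantum group. The introduction of \cite{Ku1} records the conjecture that the two categories have the same structure, with restricted Verma modules in the role of baby Verma modules.

There is a good deal of evidence for this. The generic and subgeneric blocks agree \cite{AF1,Fi2}, and so do the linkage principles \cite{AF2} and the Jantzen sum formulas \cite{Ku1}. Further parallels concern the center \cite{Ku2} and certain subquotient categories \cite{Fi3}.

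We decide the conjecture, read as an equivalence of categories, for all regular blocks. Let $\lam$ be a regular critical weight with finite integral root system $\Phi$, and let $\rO_\Lam$ be the category of modules of finite length in its restricted block. Our first result (Theorem \ref{thmB}) is
\[
\begin{array}{c}\rO_\Lam\text{ is equivalent to a regular block of}\\ \text{graded modules over a small quantum group}\end{array}
\iff \Phi\cong A_1\times\dots\times A_1 .
\]
The quantum group may be of any type, and the equivalence is not required to respect Verma modules or gradings. So the conjecture fails already for $\widehat{\mathfrak{sl}}_3$.

Our second result (Theorem \ref{thmA}) says what is true instead. Enlarge $\rO_\Lam$ by allowing $\h$ to act non-semisimply. Enlarge the principal block of the small quantum group with root system $\Phi^\vee$ by allowing its torus to act non-semisimply, as in \cite{AJS}. The enlarged categories are equivalent, and restricted Verma modules correspond to baby Verma modules. However, the subcategories match as follows:
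\[
\begin{array}{ccc}
\text{critical level}&&\text{quantum group}\\[2pt]
\text{the center acts by a character}&\longleftrightarrow&\text{the torus acts semisimply,}\\
\h\text{ acts semisimply}&\longleftrightarrow&\begin{array}{c}\text{the Harish-Chandra center}\\ \text{acts by a character.}\end{array}
\end{array}
\]
The conjecture compares the lower left entry with the upper right one. Verma modules and simple modules satisfy both conditions in their column, which is why no character formula detects the difference. For $\g$ itself the two conditions define equivalent categories, by a theorem of Soergel \cite{So}, whose equivalence inverts Weyl group elements. Theorem \ref{thmB} shows that this symmetry has no analogue here.

The closest earlier result is geometric. Frenkel and Gaitsgory \cite{FG} identified the Iwahori-integrable modules with a fixed regular central character with Hecke eigensheaves on the affine Grassmannian, and \cite{ABBGM} relates these to the small quantum group. Together they give, in essence, the upper line of the table for the principal integral block. The lower line, the equivalence of the enlarged categories and the treatment of non-integral weights are new to our knowledge, as is Theorem \ref{thmB}. Singular blocks are not treated in this paper.

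The strategy is that of \cite{AJS}: we deform, and describe projective objects by their generic and subgeneric localizations. In place of translation functors we construct exact self-adjoint wall crossing functors $\Theta_s$ from the twisted localization of Mathieu \cite{Ma}. They are related to the functors of Enright \cite{En} and Arkhipov \cite{Ar}, and they are modelled on convolution with the free-monodromic tilting sheaves of \cite{BY}. They satisfy exactly the formulas of the combinatorial category of \cite{AJS}, but they are not linear over the deformation ring. This causes the interchange above. To separate the two undeformed categories we use a composition $Q\to\Theta_sQ\to Q$ at the antidominant projective $Q$. It survives for the quantum group and vanishes at the critical level.

\section{Preliminaries}

\subsection{Critical weights}

We write $R\supset R^+$ for the roots of $\g$, $\wh=\h\oplus\C c\oplus\C d$ for the affine Cartan subalgebra, $\delta$ for the smallest positive imaginary root, and $w\cdot\mu=w(\mu+\rho)-\rho$. The restriction of $\mu\in\wh^*$ to $\h$ is $\overline\mu$, and the \emph{degree} of $\mu$ is $\mu(d)$. A weight $\mu$ is \emph{critical} if $(\mu+\rho)(c)=0$. In that case
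\begin{equation}\label{refl}
s_{\beta+n\delta}\cdot\mu=\mu-\langle\mu+\rho,\beta^\vee\rangle(\beta+n\delta)\qquad(\beta\in R,\ n\in\Z).
\end{equation}
It is \emph{regular} if $\langle\mu+\rho,\beta^\vee\rangle\ne0$ for all $\beta\in R$.

Fix a regular critical weight $\lam$. Put $\Phi=\{\beta\in R\mid\langle\lam+\rho,\beta^\vee\rangle\in\Z\}$, $\Phi^+=\Phi\cap R^+$ and $Y=\Z\Phi^\vee$, and let $W$ be the Weyl group of $\Phi$. The reflections in the affine root system $\Phi+\Z\delta$ generate the integral Weyl group $\wW=W\ltimes Y$. Its simple reflections form a set $\wS$. They belong to the simple roots of $\Phi^+$ and to the roots $\delta-\theta$, where $\theta$ is the highest root of a component of $\Phi$.

Let $\Lam=\wW\cdot\lam$. We may assume that $\langle\lam+\rho,\beta^\vee\rangle>0$ for $\beta\in\Phi^+$. By regularity, the stabilizer of $\lam$ in $\wW$ is the lattice
\[
K=\{\nu\in Y\mid\langle\lam+\rho,\nu\rangle=0\},
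\]
and each $\mu\in\Lam$ determines a unique $w_\mu\in W$ with $\overline\mu=w_\mu\cdot\overline\lam$.

Let $\mu'\in\Lam$ and $\beta\in\Phi^+$. Exactly one $b\in\{\beta,\delta-\beta\}$ satisfies $m=\langle\mu'+\rho,b^\vee\rangle>0$, and we put $\beta\down\mu'=\mu'-mb$. The pair $E=(\beta\down\mu',\mu')$ is called an \emph{edge with label} $\beta$. The edges with label $\beta$ form infinite chains, along which $b$ alternates between $\beta$ and $\delta-\beta$. We denote by $E_-$ and $E_+$ the edges just below and just above $E$ in its chain.

\subsection{Alcoves}

Regard $\beta+n\delta$ as the affine function $\beta+n$ on $V=Y\otimes\mathbb R$. Then $\wW$ acts simply transitively on the set of alcoves. Let $A_0$ be the fundamental alcove. For $A=xA_0$ and $s\in\wS$ put $As=xsA_0$, and let $w_A\in W$ be the linear part of $x$. For $\al\in\Phi^+$ let $\al\up A$ be the reflection of $A$ in the nearest hyperplane $\{\al=n\}$ above $A$, and let $\al\down$ be the inverse operation.

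A point $v\in V$ is \emph{special} if all roots are integral on it. Its stabilizer $W_v$ permutes simply transitively the set $\St(v)$ of alcoves with vertex $v$. The lowest of these alcoves is $A_v^-$.

Define $\pi(xA_0)=x^{-1}\cdot\lam$. The map $\pi$ identifies the $K$-orbits of alcoves with $\Lam$, and
\[
\pi(As)=s\cdot\pi(A),\qquad w_{\pi(A)}=w_A^{-1}.
\]

\begin{lemma}\label{edges}
The pair $(\pi(A),\pi(\al\up A))$ is an edge with label $\pm w_A^{-1}\al$.
\end{lemma}

\begin{proof}
Let $A=xA_0$, and let $a=\al+n\delta$ take values in $(-1,0)$ on $A$. Then $b=-x^{-1}a$ takes values in $(0,1)$ on $A_0$, so $b\in\Phi^+\cup(\delta-\Phi^+)$. By \eqref{refl}, $\pi(s_aA)=\pi(A)+\langle\lam+\rho,\al^\vee\rangle b$.
\end{proof}

\subsection{Twisted localization}

Let $a$ be a simple root of $\wg$ with Chevalley generators $e,f$. We write $M_f$ for the Ore localization of a module at $f$, and $\Gamma_eN$ for the submodule of $e$-nilpotent vectors of $N$. For a scalar $x$ the formula
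\[
f^xuf^{-x}=\sum_{k\ge0}\binom xk(\operatorname{ad}f)^k(u)f^{-k}
\]
defines an automorphism of the localized enveloping algebra, depending polynomially on $x$ \cite{Ma}. If $f$ is bijective on $N$, then $f^xN$ denotes the module of symbols $f^xn$ with $u\cdot f^xn=f^x(f^{-x}uf^x)n$.

We shall use repeatedly that the kernel of $M\to M_f$ and the quotient of $\Gamma_e(M_f)$ by the image of $M$ are integrable for $\mathfrak{sl}_2=\langle e,a^\vee,f\rangle$, provided $e$ is locally nilpotent on $M$. Hence
\begin{equation}\label{sat}
M=\Gamma_e(M_f)\quad\text{if $a^\vee-n$ is invertible on weight spaces for all $n\in\Z$.}
\end{equation}

\section{Restricted Verma modules}

\subsection{The deformed category}

Let $S$ be the completion of $S(\h)$ at zero, $\m$ its maximal ideal and $\FF$ its field of fractions. Put $h_\beta=\beta^\vee\in S$, and let $\tau:\wh\to\h\subset S$ be the projection. For an $S$-algebra $T$, the category $\OC_T$ consists of the $\wg\otimes T$-modules $M=\bigoplus M_\mu$ that are locally finite for the Borel subalgebra and in which $H\in\wh$ acts on $M_\mu$ by $\mu(H)+\tau(H)$.

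Let $\Delta_T(\mu)$ be the Verma module, with generator $v_\mu$, and $\rdel_T(\mu)$ its maximal restricted quotient. The kernel of $\Delta_T(\mu)\to\rdel_T(\mu)$ is a sum of quotients of modules $\Delta_T(\mu-n\delta)$ with $n>0$. We abbreviate $\rdel(\mu)=\rdel_S(\mu)$. A \emph{truncation} is the category of restricted modules with weights below a given finite set. We call a restricted module \emph{projective} if it is projective in every truncation containing it.

\begin{theorem}[\cite{AF1,AF2}]\label{AF}
Let $\p\subset S$ be a prime ideal with residue field $\K$, and let $\mu,\mu',\nu\in\Lam$.
\begin{enumerate}
\item The weight spaces of $\rdel(\mu)$ are free of finite rank, and $\rdel(\mu)\otimes_ST=\rdel_T(\mu)$. All composition factors of $\rdel_\K(\mu)$ have highest weight in $\Lam$.
\item In each truncation over $S_\p$ that contains it, $L_\K(\mu)$ has a projective cover. This cover has a finite filtration by restricted Verma modules, in which $\rdel_{S_\p}(\mu')$ occurs $[\rdel_\K(\mu'):L_\K(\mu)]$ times. Base change preserves these projectives and commutes with $\Hom$ from them to modules with such a filtration.
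\item If $\p$ contains no $h_\beta$ with $\beta\in\Phi$, then $\rdel_\K(\mu')$ is simple. If $\p=(h_\beta)$ with $\beta\in\Phi^+$, it has length two, with factors $L_\K(\mu')$ and $L_\K(\beta\down\mu')$.
\item If $\nu$ is antidominant for $\Phi^+$, then $[\rdel_\C(\mu):L(\nu)]$ is $1$ for $\mu\in W\cdot\nu$ and $0$ otherwise.
\end{enumerate}
\end{theorem}

Let $\F$ be the category of restricted modules in $\OC_S$ that have a finite filtration by modules $\rdel(\mu)$ with $\mu\in\Lam$. By (2) and (4), an antidominant $\nu$ has a projective cover $\rP(\nu)\in\F$, filtered by the $\rdel(\mu)$ with $\mu\in W\cdot\nu$, each occurring once.

Let $S^\emptyset$ be obtained from $S$ by inverting $h_\al$ for all $\al\in\Phi^+$, and $S^\beta$ by inverting those with $\al\ne\beta$. We write $M^\emptyset$ and $M^\beta$ for the corresponding localizations of a module.

\subsection{Shapovalov elements}

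Let $\chi:U(\wn)\to\C$ be the algebra homomorphism that sends all Chevalley generators to $1$. For a positive real root $b$ and $m\ge1$, let $H_{b,m}$ be the hyperplane $\langle\xi+\rho,b^\vee\rangle=m$ in $\wh^*/\C\delta$. The next lemma is classical, see \cite{KK,MFF}. We include a proof because the normalization matters.

\begin{lemma}\label{shap}
There are polynomial maps $u_{b,m}:H_{b,m}\to U(\wn)_{-mb}$ such that $u_{b,m}(\xi)v_\xi$ is a singular vector and $\chi(u_{b,m}(\xi))=1$. For a simple root $a$ we have $u_{a,m}=f^m$, and for $b\ne a$ and $p=\langle\xi+\rho,a^\vee\rangle$ we have
\begin{equation}\label{transport}
u_{s_ab,m}(s_a\cdot\xi)=f^{\,p-m\langle b,a^\vee\rangle}\,u_{b,m}(\xi)\,f^{-p}.
\end{equation}
\end{lemma}

\begin{proof}
The vector $f^pv_\xi$ is singular and gives an isomorphism $\Delta(s_a\cdot\xi)_f\cong f^p\Delta(\xi)_f$. Suppose $p\notin\Z$. By \eqref{sat}, the map $u\mapsto f^{p-m\langle b,a^\vee\rangle}uf^{-p}$ is then a bijection from the singular vectors of weight $\xi-mb$ in $\Delta(\xi)$ to those of weight $s_a\cdot\xi-m\,s_ab$ in $\Delta(s_a\cdot\xi)$. It preserves $\chi$ and is polynomial in $\xi$.

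For $b\ne a$ the function $p$ is not constant on $H_{b,m}$. Induction on the height of $b$ shows that, outside countably many hyperplanes of $H_{b,m}$, there is exactly one singular vector of weight $\xi-mb$ with $\chi=1$, and that it is polynomial in $\xi$. Uniqueness gives \eqref{transport}.
\end{proof}

\subsection{Subgeneric projectives}

Let $E=(\mu,\mu')$ be an edge with label $\beta$ and $\mu'-\mu=mb$. Modulo $h_\beta$ the weight $\mu'+\tau$ lies on $H_{b,m}$. So $v_\mu\mapsto u_{b,m}(\mu'+\tau)v_{\mu'}$ defines a homomorphism
\[
\varphi_E:\rdel(\mu)/h_\beta\longrightarrow\rdel(\mu')/h_\beta .
\]
We put
\[
P(E)=\{(y,y')\in\rdel(\mu)\oplus\rdel(\mu')\mid\varphi_E(y)\equiv y'\bmod h_\beta\}.
\]
This is an extension of $\rdel(\mu)$ by $\rdel(\mu')$, and $P(E)^\emptyset=\rdel(\mu)^\emptyset\oplus\rdel(\mu')^\emptyset$.

\begin{lemma}\label{subgen}
Let $\p=(h_\beta)$.
\begin{enumerate}
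\item We have $\varphi_E\ne0$ and $\varphi_E\varphi_{E_-}=0$.
\item $P(E)_\p$ is the projective cover of $L_\K(\mu)$ over $S_\p$.
\item Describe homomorphisms by scalars on the common summands over $S^\emptyset$. Then
\begin{gather*}
\End P(E)^\beta=S_E:=\{(z,z')\in S^\beta\times S^\beta\mid z\equiv z'\bmod h_\beta\},\\
\Hom(P(E_-)^\beta,P(E)^\beta)=S^\beta,\qquad\Hom(P(E_+)^\beta,P(E)^\beta)=h_\beta S^\beta .
\end{gather*}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may work over $\K$. By the Kac--Kazhdan theorem \cite{KK}, the composition factors of $\Delta_\K(\mu'-n\delta)$ have highest weights in $\mu'-n\delta-\N\beta-\N(\delta-\beta)$. For $n>0$ this set does not contain $\mu$. So the singular vector survives in $\rdel_\K(\mu')$. The composition vanishes by Theorem \ref{AF}(3).

(2) By Theorem \ref{AF}, the projective cover is an extension of $\rdel(\mu)_\p$ by $\rdel(\mu')_\p$, and its class generates $\Ext^1(\rdel(\mu)_\p,\rdel(\mu')_\p)$. The eigenvalues of the Casimir operator on the two modules differ by $2m(b|\tau)$, a non-zero scalar multiple of $h_\beta$. Hence $h_\beta$ annihilates this group, and any non-split extension is isomorphic to the cover. The extension $P(E)_\p$ is non-split by (1).

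(3) The projections of $P(E)$ to its two summands have images $\rdel(\mu)$ and the preimage of $\operatorname{im}\varphi_E$. Neither image is divisible by $h_\beta$. The intersections of $P(E)$ with the two summands are the preimage of $\ker\varphi_E$ and $h_\beta\rdel(\mu')$. The three formulas follow from this and (1).
\end{proof}

For $M\in\F$ define
\begin{align*}
M(\mu)&=\Hom(\rdel(\mu)^\emptyset,M^\emptyset),\\
M(E)&=\Hom(P(E)^\beta,M^\beta)\subset M(\mu)\oplus M(\mu').
\end{align*}
Note that $M(E)$ is an $S_E$-module.

\begin{lemma}\label{ff}
For $M,N\in\F$, the space $\Hom(M,N)$ is identified with the space of families of $S^\emptyset$-linear maps $M(\mu)\to N(\mu)$, $\mu\in\Lam$, that send each $M(E)$ into $N(E)$.
\end{lemma}

\begin{proof}
By Theorem \ref{AF}, $M_\FF$ is a direct sum of simple restricted Verma modules. So such a family defines a homomorphism $g:M_\FF\to N_\FF$. Let $\p$ have height one. Then $M_\p$ is generated by images of the projectives over $S_\p$, which are the modules $\rdel(\mu)_\p$ or, for $\p=(h_\beta)$, the modules $P(E)_\p$. Since $\Hom$ commutes with localization, $g(M_\p)\subset N_\p$. The weight spaces of $N$ are free, so $N=\bigcap N_\p$ and $g(M)\subset N$.
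\end{proof}

\begin{prop}\label{big}
Let $\nu\in\Lam$ be antidominant, $Q=\rP(\nu)$ and $\Sigma=W\cdot\nu$. There are bases $q_\mu$ of $Q(\mu)$, $\mu\in\Sigma$, in which $Q(E)$, for an edge $E=(\mu,\mu')$ with label $\beta$, is
\[
\begin{cases}
S_E&\text{if }\mu,\mu'\in\Sigma,\\
0\oplus S^\beta&\text{if }\mu\notin\Sigma,\ \mu'\in\Sigma,\\
h_\beta S^\beta\oplus0&\text{if }\mu\in\Sigma,\ \mu'\notin\Sigma.
\end{cases}
\]
\end{prop}

\begin{proof}
Let $y\in Q_\nu$ lift $v_\nu$, and let $q_\mu$ generate the free module $\Hom(Q,\rdel(\mu))$ of rank one. The part of highest degree of $\rdel(\mu)$ is a Verma module for $\g$. So $q_\mu(y)=u_\mu v_\mu$ for a unique $u_\mu\in U(\mathfrak n_-)\otimes S$.

There is an ascending path of edges from $\nu$ to $\mu$ inside $\Sigma$. Composing the maps $\varphi_E$ along it gives a homomorphism $Q\to\rdel_\C(\nu)\to\rdel_\C(\mu)$ that sends $y$ to $uv_\mu$ with $\chi(u)=1$. This is a multiple of $q_\mu$ modulo $\m$, so $\chi(u_\mu)$ is a unit. We rescale $q_\mu$ such that $\chi(u_\mu)=1$.

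For an edge $E=(\mu,\mu')$ inside $\Sigma$ with label $\beta$, projectivity gives $\varphi_Eq_\mu\equiv zq_{\mu'}$ modulo $h_\beta$ for some $z\in S$. Evaluating at $y$ and applying $\chi$ gives $z\equiv1$. Hence the $q_\mu$ define a map
\[
Q^\beta\longrightarrow\bigoplus_EP(E)^\beta,
\]
where $E$ runs over the edges inside $\Sigma$ with label $\beta$.

Localize at a prime of $S^\beta$ of height one. Both sides become projective modules with the same restricted Verma multiplicities, so they are abstractly isomorphic. Each $q_\mu$ still generates its $\Hom$ space, so the map is surjective onto the head. It is therefore an isomorphism at each such prime, and hence over $S^\beta$. Now apply Lemma \ref{subgen}(3).
\end{proof}

\section{Wall crossing functors}

Let $s=s_b\in\wS$, with $b\in\{\gamma,\delta-\gamma\}$ and $\gamma\in\Phi^+$. It acts on $S$ as the reflection $s_\gamma$. For an edge $E$ with label $\gamma$ put $\epsilon=(h_\gamma,-h_\gamma)\in S_E$. If $E=(\mu,\mu')$ has another label, then $sE=(s\cdot\mu,s\cdot\mu')$ is again an edge. In this section we prove

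\begin{prop}\label{wall}
There is an additive functor $\Theta_s:\F\to\F$ with the following properties.
\begin{enumerate}
\item It is self-adjoint and preserves surjections and short exact sequences.
\item $\Theta_s\rdel(\mu)\cong P(E)$, where $E$ is the edge joining $\mu$ and $s\cdot\mu$.
\item There are natural identifications $(\Theta_sM)(\mu)=M(\mu)\oplus M(s\cdot\mu)$, under which $z\in S$ acts by $(z,s(z))$. For $E=(\mu,\mu')$, the module $(\Theta_sM)(E)$ equals
\[
\begin{cases}
M(E)\oplus M(sE)&\text{if the label of $E$ is not }\gamma,\\
\{(x,y)\in M(E)^2\mid x-y\in\epsilon M(E)\}&\text{if }\mu'=s\cdot\mu,\\
\epsilon M(E_-)\oplus M(E_+)&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{prop}

In the last case $E_-=(s\cdot\mu,\mu)$ and $E_+=(\mu',s\cdot\mu')$.

\subsection{An involution}

Let $a$ be a simple root of $\wg$ with generators $e,f$, and put $h=\tau(a^\vee)$. Set $x_0=0$ if $\langle\lam+\rho,a^\vee\rangle\in\Z$, and $x_0=\langle\lam+\rho,a^\vee\rangle$ otherwise. Let $M\in\OC_S$ be torsion free over $S$, with weights congruent to $\lam$ modulo the root lattice. An integrable $\mathfrak{sl}_2$-module is $S$-torsion, so $M\subset M_f$.

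For $N=M_f$ define the $[\wg,\wg]$-module $\sigma N=f^{x_0+h}N$. We place $f^{x_0+h}N_\mu$ in weight $\mu-x_0a$, let $d$ act through this grading, and let $z\in S$ act as $s_a(z)$. Then $H\in\wh$ again acts on the $\mu$-weight space by $\mu(H)+\tau(H)$. As $s_a(h)=-h$, we have $\sigma^2=\mathrm{id}$, where the second twist uses $-x_0$.

Put $p=\langle\mu+\rho,a^\vee\rangle+h$. The singular vector $f^pv_\mu$ identifies $\Delta_S(s_a\cdot\mu)_f$ with $\sigma\Delta_S(\mu)_f$, compatibly with $\sigma^2=\mathrm{id}$. By Theorem \ref{AF}, $\rdel(\mu)_f$ is the image of $\Delta_S(\mu)_f$ in the unique simple quotient of $\Delta_\FF(\mu)_f$. So the identification descends to the restricted modules. By \eqref{transport}, it carries $\varphi_E$ to $\varphi_{s_aE}$ if the label of $E$ is not $\pm\overline a$. For such $E$ we obtain
\begin{equation}\label{sigma}
\sigma\rdel(\mu)_f=\rdel(s_a\cdot\mu)_f,\qquad\sigma P(E)_f=P(s_aE)_f .
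\end{equation}

We now restrict to $\mathfrak{sl}_2$. Let $\Omega=(a^\vee+1)^2+4fe$ and $\omega_i=\Omega-(i+h)^2$. Denote by $M^k$ the sum of the weight spaces on which $a^\vee+1$ acts by $k+h$. On $M^k$ we have
\begin{equation}\label{cas}
4^jf^je^j=\omega_k\omega_{k+2}\cdots\omega_{k+2j-2},\qquad4ef=\omega_{k-2}.
\end{equation}
The difference $\omega_i-\omega_j$ is a unit of $S$ unless $i=\pm j$. The operator $\Omega$ is not changed by $\sigma$.

\subsection{Integral simple roots}\label{integral}

Suppose that $a$ is integral, and put $s=s_a$. We identify the additive groups of $N$ and $\sigma N$. The two module structures agree modulo $h$, so
\[
DN=\{(n,n')\in N\oplus\sigma N\mid n-n'\in hN\}
\]
is a submodule of $N\oplus\sigma N$. We define
\[
\Theta M=\Gamma_e\,D(M_f).
\]

\begin{lemma}\label{sl2}
The functor $\Theta$ is exact on torsion free modules, and $(\Theta M)_f=D(M_f)$. Moreover, $\Theta M$ has no non-zero quotient on which $f$ is locally nilpotent.
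\end{lemma}

\begin{proof}
By \eqref{cas} and the Chinese remainder theorem there is a natural decomposition $M=\bigoplus_{n\ge0}M[n]$ of $\mathfrak{sl}_2$-modules. Here $M[0]$ is killed by $\omega_0$, and $M[n]$ is killed by $\omega_n\omega_{-n}$ for $n>0$. Only indices $k\equiv n\bmod2$ occur in $M[n]$. The same holds for $N=M_f$, and for $\sigma N$ and $D=DN$, because the relations are invariant under $h\mapsto-h$.

Since $f$ is bijective on $D$, formula \eqref{cas} shows that $(\Theta M)[n]^k$ is
\[
D[n]^k\ \text{ for }k\le-n,\qquad\ker(\omega_n|D[n]^k)\ \text{ for }-n<k\le n,\qquad0\ \text{ for }k>n .
\]
In particular $(\Theta M)_f=D$.

Consider the middle range. In terms of the operators on $N$, the element $\omega_n$ acts on $D$ by $(\omega_n,\omega_{-n})$, and $\omega_{-n}-\omega_n=4nh$. Let $(y,y')$ be in the kernel and write $y-y'=4nhz$. Then
\[
4nh\,\omega_{-n}z=\omega_{-n}y=4nhy,
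\]
so $y=\omega_{-n}z$ and $y'=\omega_nz$. Conversely, all such pairs lie in the kernel. Thus $z\mapsto\omega_{-n}\cdot(z,z)$ is a bijection from $N[n]^k$ onto the kernel. So $(\Theta M)[n]^k$ is naturally isomorphic, as a group, to two copies, one copy or no copy of $N[n]^k$. This proves exactness.

We also see that $\ker\omega_n=\operatorname{im}\omega_{-n}$ on $D[n]$. By \eqref{cas}, $(\Theta M)[n]$ is therefore generated under $e$ by its part with $k\le-n$. On that part of any quotient, $4ef=\omega_{k-2}$ is invertible, so $f$ is injective there. This proves the last claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wall} when $b=a$ is a simple root of $\wg$]
Put $\Theta_s=\Theta$. Here $h=\pm h_\gamma$.

\emph{Verma modules.} Let $E=(\mu,\mu')$ with $\mu=s\cdot\mu'$. Modulo $h$, the identification $\rdel(\mu)_f=\sigma\rdel(\mu')_f$ sends $v_\mu$ to $f^mv_{\mu'}$, so it is $(\varphi_E)_f$. Hence
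\[
D\,\rdel(\mu')_f=P(E)_f=D\,\rdel(\mu)_f .
\]
Thus $P(E)$ is a submodule of both $\Theta\rdel(\mu)$ and $\Theta\rdel(\mu')$, and $f$ is locally nilpotent on the quotients. Lemma \ref{sl2} gives (2).

By exactness, $\Theta M$ is filtered by restricted Verma modules for $M\in\F$. It is torsion free, and by \eqref{sat} and \eqref{sigma} the module $(\Theta M)_\FF$ is a direct sum of restricted Verma modules. So $\Theta M$ is restricted and lies in $\F$.

\emph{Adjunction.} For $X,M\in\F$, Lemma \ref{sl2} gives
\begin{align*}
\Hom(X,\Theta M)&=\Hom(X_f,DM_f),\\
\Hom(\Theta X,M)&=\Hom(DX_f,M_f).
\end{align*}
An element of the first space is a pair of homomorphisms $g_1:X_f\to M_f$ and $g_2:X_f\to\sigma M_f$ that agree modulo $h$. We send it to
\begin{equation}\label{adj}
g:(x,x')\longmapsto h^{-1}\bigl(g_1(x)-g_2(x')\bigr).
\end{equation}
This is a bijection onto the second space, with inverse $g_1(x)=g(hx,0)$, $g_2(x')=g(0,hx')$. This completes the proof of (1). The same formulas hold over $S^\gamma$.

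\emph{The formulas in} (3). Once $h$ is inverted, $DN=N\oplus\sigma N$ and \eqref{sat} applies. So \eqref{sigma} gives the identification $(\Theta M)(\mu)=M(\mu)\oplus M(s\cdot\mu)$, and also the first case. For the other two cases we work over $S^\gamma$ and put $X=P(E)$.

Let $\mu'=s\cdot\mu$. Then $X=\Theta\rdel(\mu)$, so $\Hom(X_f,M_f)=M(E)$. Interchanging the two components of $X_f=D\,\rdel(\mu)_f$ gives an isomorphism $X_f\to\sigma X_f$. It is the identity modulo $h$, since $(n,n')-(n',n)=h\cdot(z,z)$ when $n-n'=hz$. Therefore $\Hom(X,\Theta M)$ consists of the pairs $g_1,g_2\in M(E)$ with $g_1-g_2\in hM(E)$.

Write the corresponding elements of $(\Theta M)(\mu)$ and $(\Theta M)(\mu')$ as $x=(x_0,x_1)$ and $y=(y_0,y_1)$, both in $M(\mu)\oplus M(\mu')$. Then $g_1=(x_0,y_1)$ and $g_2=(y_0,x_1)$. The condition $g_1-g_2\in hM(E)$ says that $x-y\in\epsilon M(E)$. Given this, $g_1,g_2\in M(E)$ is equivalent to $x,y\in M(E)$, because $(0,h)\in S_E$. This is the second case.

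In the third case, $\varphi_E\varphi_{E_-}=0$ says that $\varphi_E$ kills $f^mv_\mu$ for some $m$. So $(\varphi_E)_f=0$ and
\[
X_f=\rdel(\mu)_f\oplus h\rdel(\mu')_f .
\]
By \eqref{adj} and (2),
\[
\Hom(\rdel(\mu),\Theta M)=\epsilon M(E_-),\qquad\Hom(\rdel(\mu'),\Theta M)=\epsilon M(E_+).
\]
On $(\Theta M)(\mu')$ the element $h$ acts by $\pm\epsilon$. Hence $\Hom(X,\Theta M)=\epsilon M(E_-)\oplus M(E_+)$.
\end{proof}

\subsection{Non-integral simple roots}

Suppose that the simple root $a$ of $\wg$ is not integral, and put $CM=\Gamma_e\sigma(M_f)$. The factors in \eqref{cas} are now pairwise coprime. So the $\mathfrak{sl}_2$-modules $M_f$ and $\sigma M_f$ are naturally direct sums of pieces that are killed by one $\omega_i$ and have indices $k\in i+2\Z$. On such a piece $\Gamma_e$ selects the part with $k\le i$.

Thus $C$ is exact and $(CM)_f=\sigma M_f$. By \eqref{sat} and \eqref{sigma},
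\[
C^2M=M,\qquad C\rdel(\mu)=\rdel(s_a\cdot\mu),\qquad CP(E)=P(s_aE).
\]
As in \ref{integral}, $CM$ is restricted for $M\in\F$. So $C$ is an $s_a$-semilinear equivalence between the categories $\F$ for $\Lam$ and for $s_a\cdot\Lam$. It identifies $M(\mu)$ with $(CM)(s_a\cdot\mu)$ and $M(E)$ with $(CM)(s_aE)$.

\begin{proof}[End of the proof of Proposition \ref{wall}]
We use induction on the height of $b$, for all regular blocks at once. If $b$ is not a simple root of $\wg$, choose a simple root $a$ with $\langle b,a^\vee\rangle>0$. It is not integral, since two distinct simple roots of $\Phi+\Z\delta$ have non-positive pairing. So $s_ab$ is a simple integral root for $s_a\cdot\lam$, of smaller height. Put $\Theta_s=C\,\Theta_{s_ass_a}C$. All assertions are carried over by $C$.
\end{proof}

\begin{cor}\label{proj}
If $P\in\F$ is projective, then so is $\Theta_sP$.
\end{cor}

\begin{proof}
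The functor $\Hom(\Theta_sP,\cdot)=\Hom(P,\Theta_s\,\cdot)$ preserves surjections in $\F$. In any truncation containing it, $\Theta_sP$ is a quotient of a projective object that lies in $\F$. Hence it is a direct summand of that object.
\end{proof}

\section{The Andersen--Jantzen--Soergel category}

In this section $\Phi$ may be any root system and $K$ any subgroup of $Y$.

\subsection{The combinatorial category}

An object $X$ of the category $\KK$ consists of $S^\emptyset$-modules $X(A)$ for all alcoves $A$, and of $S^\al$-submodules
\[
X(A,\al)\subset X(A)\oplus X(\al\up A)\qquad(\al\in\Phi^+).
\]
Morphisms are families of $S^\emptyset$-linear maps that respect these submodules. Translating alcoves by $\nu\in Y$ defines functors $X\mapsto X[\nu]$.

For $s\in\wS$ put $(\vartheta_sX)(A)=X(A)\oplus X(As)$, and let $(\vartheta_sX)(A,\al)$ be
\begin{equation}\label{vartheta}
\begin{cases}
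X(A,\al)\oplus X(As,\al)&\text{if }As\ne\al\up A,\ \al\down A,\\
\{(x,y)\in X(A,\al)^2\mid x-y\in h_\al X(A,\al)\}&\text{if }As=\al\up A,\\
h_\al X(As,\al)\oplus X(\al\up A,\al)&\text{if }As=\al\down A.
\end{cases}
\end{equation}
These functors commute with the translations.

For a special point $v$ let $\Q_v(A)$ be $S^\emptyset$ if $A\in\St(v)$, and $0$ otherwise. Let $\Q_v(A,\al)$ be
\[
\{(x,y)\in(S^\al)^2\mid x\equiv y\bmod h_\al\},\qquad0\oplus S^\al,\qquad h_\al S^\al\oplus0,
\]
according as both alcoves, only $\al\up A$, or only $A$ lie in $\St(v)$.

Let $\M\subset\KK$ be the category generated from the $\Q_v$ by the functors $\vartheta_s$, finite direct sums and direct summands. Let $\M_K$ have the same objects and the morphism spaces $\bigoplus_{\nu\in K}\Hom(X,X'[\nu])$.

\subsection{Quantum groups}

Let $\ell$ be an odd prime larger than the Coxeter numbers of $\Phi$, and $\zeta$ a primitive $\ell$-th root of unity. Let $U$ be the De Concini--Kac quantum group \cite{DK} at $\zeta$ with root system $\Phi^\vee$, divided by the $\ell$-th powers of its root vectors. Its weight lattice is $\mathbb X\supset Y$. By taking logarithms, the completion of its torus part at the identity is identified with the power series ring on the span of the $h_\al$. The ring $S$ arises from it by adjoining $W$-invariant variables.

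Andersen, Jantzen and Soergel consider $\mathbb X$-graded $U\otimes S$-modules in which the torus acts on each graded piece through $S$, shifted by the degree. Those killed by $\m$ are the graded modules over the small quantum group. For $A=xA_0$, the principal block contains the deformed baby Verma module $Z(A)$ of highest weight $x\cdot0$, its simple quotient $L(A)$, and the projective cover $Q(A)$.

The following is their main structural result. We use the normalization of the functors $\vartheta_s$ due to Fiebig \cite{Fi1}; see also \cite{Abe,FL}. For reducible $\Phi$ one takes tensor products.

\begin{theorem}[\cite{AJS,Fi1}]\label{AJS}
There is an $S$-linear equivalence from the category of finitely generated projectives in the deformed principal block to $\M$. Its component at $A$ is $\Hom(Z(A)^\emptyset,(\cdot)^\emptyset)$. It sends $Q(A_v^-)$ to $\Q_v$, the wall crossing functors to the $\vartheta_s$, and the shifts of degree by $\ell\nu$ to the translations $[\nu]$.
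\end{theorem}

We write $\Q(A)\in\M$ for the image of $Q(A)$, and $n_X(B)$ for the rank of $X(B)$. We also need the following standard facts.

\begin{enumerate}
\item[(Q1)] The module $\Hom(X,X')$ is free of rank $\sum_Bn_X(B)n_{X'}(B)$, and it commutes with reduction modulo $\m$ \cite{AJS}.
\item[(Q2)] The alcove $A$ is the smallest one in the support of $\Q(A)$, and every $\al\up A$ lies in this support. The second claim holds because the localization of $Q(A)$ at $h_\al$ is a sum of extensions of $Z(B)$ by $Z(\al\up B)$ \cite{AJS}.
\item[(Q3)] Let $v$ be the special point such that $-1<\al(x-v)<0$ for $x\in A$ and all simple $\al$. Then $n_{\Q(A)}$ is $W_v$-invariant. Indeed, up to a shift of degree the undeformed projective cover extends to Lusztig's quantum group \cite{APW}, so its character is $W$-invariant. The baby Verma characters are shifts of the Steinberg character.
\end{enumerate}

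Now replace the $\mathbb X$-grading by an $\mathbb X/\ell K$-grading. Let $\mathscr Q(\Phi,K)$ be the category of modules of finite length in the deformed principal block. It is the category of finite length modules over $\M_K$, and the $\Q(A)$ stay indecomposable in $\M_K$.

Let $\mathscr U(\Phi,K)\subset\mathscr Q(\Phi,K)$ consist of the objects killed by $\m$. This is the principal block of $\mathbb X/\ell K$-graded modules over the small quantum group, and every regular block is equivalent to it by translation. Let $\mathscr U'(\Phi,K)\subset\mathscr Q(\Phi,K)$ consist of the objects on which the Harish-Chandra center of $U$ acts by a character and the adjoined variables act by zero.

The ring $S$ acts on the objects of $\M$ in two ways, as is also visible in the bimodule description of \cite{Abe}. For $z\in S$, the \emph{left action} $z^l$ is the given one. The \emph{right action} $z^r$ is multiplication by $w_A(z)$ on $X(A)$. It preserves $X(A,\al)$, since this module is stable under pairs of scalars that are congruent modulo $h_\al$.

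The Harish-Chandra center acts on $Z(A_0)$ through a homomorphism $\psi$ to $S$. By its Weyl group invariance, it acts on $Z(A)$ through $w_A\circ\psi$, that is, through the right action. As the weight $0$ is regular, the image of the kernel of the trivial character generates $\m$ together with the adjoined variables. Hence
\begin{equation}\label{UU}
\mathscr U=\{\text{objects killed by }\m^l\},\qquad\mathscr U'=\{\text{objects killed by }\m^r\}.
\end{equation}

\section{The equivalence of the deformed categories}

We return to the regular critical block $\Lam$, with its root system $\Phi$ and lattice $K$. Let $\mathscr C_\Lam$ be the category of restricted $\wg$-modules of finite length on which $c$ and $d$ act semisimply and whose composition factors have highest weights in $\Lam$. The nilpotent part of the action of $\h$ makes them the modules of finite length in the deformed restricted block.

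Let $\rO_\Lam\subset\mathscr C_\Lam$ consist of the modules on which $\h$ acts semisimply. Let $\rO{}'_\Lam\subset\mathscr C_\Lam$ consist of those on which the Feigin--Frenkel center acts by a character.

\begin{theorem}\label{thmA}
There is an equivalence $\mathscr C_\Lam\cong\mathscr Q(\Phi,K)$ that sends $\rdel_\C(\pi A)$ to the baby Verma module $Z(A)/\m$. It restricts to equivalences
\[
\rO{}'_\Lam\cong\mathscr U(\Phi,K)\qquad\text{and}\qquad\rO_\Lam\cong\mathscr U'(\Phi,K).
\]
\end{theorem}

\begin{proof}
\emph{The functor.} For $M\in\F$, let $z\in S$ act on $M(\mu)$ in a new way, by $z*y=w_\mu(z)y$. Let $E=(\mu,\mu')$ be the edge $(\pi A,\pi(\al\up A))$, and let $\beta=\pm w_\mu\al$ be its label. We have $w_{\mu'}=s_\beta w_\mu$, so $(w_\mu z,w_{\mu'}z)\in S_E$ for $z\in S^\al$. Hence
\[
(\V M)(A)=M(\pi A),\qquad(\V M)(A,\al)=M(E)
\]
defines, with the new action, a $K$-invariant object of $\KK$. By Lemmas \ref{edges} and \ref{ff}, $\V$ is fully faithful into the category of $K$-equivariant objects. The original action of $S$ becomes the right action.

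\emph{Wall crossing.} Since $w_{s\cdot\mu}(z)=s(w_\mu z)$, the identification in Proposition \ref{wall}(3) is linear for the new action. On an edge with label $\gamma$, the operator $h_\al*$ is $\pm\epsilon$. The three cases of that proposition are the three cases of \eqref{vartheta}. Therefore
\[
\V\Theta_s\cong\vartheta_s\V .
\]

\emph{Projectives.} For $X\in\M$ put $\operatorname{Ind}X=\bigoplus_{\nu\in K}X[\nu]$. The equivariant morphisms $\operatorname{Ind}X\to\operatorname{Ind}X'$ are the morphisms $X\to X'$ of $\M_K$.

Let $v\in Y$. Then $\pi(A_v^-)$ is antidominant and $\pi(\St(v))=W\cdot\pi(A_v^-)$. Apply $w_\mu^{-1}$ to the coordinates in Proposition \ref{big}. This preserves the congruences, and it gives $\V\rP(\pi A_v^-)\cong\operatorname{Ind}\Q_v$. Consequently
\[
\V\bigl(\Theta_{s_k}\cdots\Theta_{s_1}\rP(\pi A_v^-)\bigr)\cong\operatorname{Ind}\bigl(\vartheta_{s_k}\cdots\vartheta_{s_1}\Q_v\bigr).
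\]
The modules on the left are projective by Corollary \ref{proj}.

Given an alcove $A$, choose $v\in Y$ such that $A$ lies in the antidominant cone with apex $v$. A minimal gallery $A=A_v^-s_1\cdots s_k$ then descends at each step. By Proposition \ref{wall}(1) and (2), the module on the left maps onto $\rdel(\pi A)$. For the same reason, the quantum module corresponding to $\vartheta_{s_k}\cdots\vartheta_{s_1}\Q_v$ maps onto $Z(A)$.

So we have families of projective generators on both sides which span equivalent categories. Their $\Hom$ spaces are finite over $S$, and each indecomposable summand has non-zero homomorphisms to only finitely many others. Morita theory gives $\mathscr C_\Lam\cong\mathscr Q(\Phi,K)$.

The smallest weight in the filtration of the projective corresponding to $\Q(A)$ is $\pi A$. So this projective covers $L(\pi A)$. On both sides the deformed standard module is the image of the projective cover in the generic summand indexed by $A$. Hence $\rdel(\pi A)$ corresponds to $Z(A)$. On these modules the two actions of $S$ differ by an automorphism, so their reductions modulo $\m$ correspond as well.

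\emph{The subcategories.} The objects of $\rO_\Lam$ are those killed by $\m$ for the original action, that is, by $\m^r$.

A central element of degree zero acts on $\rdel(\mu)$ by $p(\overline{\mu+\rho}+\tau)$, where $p\in S(\h)$ is invariant under the Weyl group of $\g$, and every invariant $p$ occurs \cite{Fr}. We have
\[
p(\overline{\mu+\rho}+\tau)=w_\mu\bigl(p(\overline{\lam+\rho}+\tau)\bigr).
\]
So on $\F$ this central element acts by $p(\overline{\lam+\rho}+\tau)^l$. Since $\lam$ is regular, the elements $p(\overline{\lam+\rho}+\tau)-p(\overline{\lam+\rho})$ generate $\m$. Thus $\rO{}'_\Lam$ consists of the objects killed by $\m^l$. Now use \eqref{UU}.
\end{proof}

\begin{cor}
For all alcoves $A$ and $B$ we have
\[
[\rdel_\C(\pi B):L(\pi A)]=\sum_{\nu\in K}[Z(B)/\m:L(A+\nu)].
\]
\end{cor}

The numbers on the right are values of periodic polynomials, by Lusztig's character formula for quantum groups. So this is the multiplicity formula predicted by Feigin and Frenkel, see \cite{AF1}. We claim no priority for it. For the principal integral block it follows from \cite{FG,ABBGM}, and we understand that Dhillon and Yang have announced a general geometric proof.

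\section{The undeformed categories}

\begin{theorem}\label{thmB}
Let $\Lam$ be a regular critical block with finite integral root system $\Phi$.
\begin{enumerate}
\item If $\Phi$ is a sum of copies of $A_1$, then $\rO_\Lam\cong\mathscr U(\Phi,K)$.
\item Otherwise $\rO_\Lam$ is not equivalent to $\mathscr U(\Phi',K')$ for any root system $\Phi'$ and any subgroup $K'$ of its coroot lattice.
\end{enumerate}
\end{theorem}

An equivalence preserves objects of finite length, so (2) also rules out an equivalence of the full categories. The two lemmas below hold for an arbitrary root system.

\subsection{Small projectives}

For $X\in\M$ put $|X|=\sum_Bn_X(B)$. Call $(v,s)$ an \emph{outer pair} if $v$ is special, the $s$-wall of $A_v^-$ does not contain $v$, and $s$ belongs to a component of rank at least two.

\begin{lemma}\label{small}
Let $X\in\M$ be indecomposable. Then $|X|$ is a multiple of $|W|$. We have $|X|=|W|$ if and only if $X\cong\Q_v$ for some $v$. We have $|X|=2|W|$ if and only if $X\cong\vartheta_s\Q_v$ for an outer pair $(v,s)$, and all these objects are indecomposable.
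\end{lemma}

\begin{proof}
Let $X=\Q(A)$, with $v$ as in (Q3). The group $W_v$ acts freely on alcoves, which gives the first claim. For $\al\in\Phi^+$ write $\al\up A=r_\al A$ with a reflection $r_\al$. If $|X|=|W|$, then (Q2) shows that every $r_\al$ fixes $v$. Hence $A=A_v^-$.

Suppose that $|X|=2|W|$. Then $A\ne A_v^-$, so some wall of $A$ separates it from $A_v^-$. Crossing this wall gives an alcove $As=r_\gamma A$ with $r_\gamma v\ne v$, and $\gamma$ is not simple by the choice of $v$. The support of $X$ is $W_vA\cup W_vAs$.

Let $\al\ne\gamma$. If $r_\al\in r_\gamma W_v$ or $r_\al\in W_vr_\gamma$, then $r_\al v=r_\gamma v$. This is impossible, since $\al^\vee$ and $\gamma^\vee$ are not proportional. So $r_\al\in W_v$ by (Q2), that is, $-1<\al(x-v)<0$ on $A$. Now $\gamma$ is a sum of two other positive roots, so $\gamma(x-v)>-2$ on $A$. Hence $As=A_v^-$, and $(v,s)$ is an outer pair.

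Finally, let $(v,s)$ be any outer pair. The root of the $s$-wall of $A_v^-$ is not simple. So $A_v^-s$ has the same point $v$ in (Q3), and $|\Q(A_v^-s)|\ge2|W|$. The object $\Q(A_v^-s)$ is a summand of $\vartheta_s\Q_v$, and $|\vartheta_s\Q_v|=2|W|$. So the two objects coincide.
\end{proof}

\subsection{Loops}

Let $s=s_{\delta-\theta}$, where $\theta$ is the highest root of a component of rank at least two. Put $X=\Q_0$ and $X'=\vartheta_sX$. We have
\[
\mathcal E:=\End X=\{(z_w)\in\textstyle\prod_{w\in W}S\mid z_w\equiv z_{s_\al w}\bmod h_\al\}=S\otimes_{S^W}S,
\]
by the usual description of the equivariant cohomology of the flag variety. The two tensor factors are the left and the right action. Let $\mathfrak n$ be the maximal ideal of $\mathcal E$, and let $I\subset\mathcal E$ be the ideal spanned by the compositions $X\to X'\to X$.

\begin{lemma}\label{loop}
We have $I\subset\m^r\mathcal E+\mathfrak n^2$, but $I\not\subset\m^l\mathcal E+\mathfrak n^2$.
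\end{lemma}

\begin{proof}
For $B\in\St(0)$ we have $Bs\notin\St(0)$, so $X'(B)=X(B)=S^\emptyset$. Morphisms $X\to X'$ and $X'\to X$ are therefore given by families of scalars $(g_B)$ and $(g'_B)$ indexed by $\St(0)$.

Fix $\al\in\Phi^+$ and a chain $B_{i+1}=\al\up B_i$ with $B_1,B_2\in\St(0)$. If the $s$-wall of $B_1$ is not parallel to $\ker\al$, the first case of \eqref{vartheta} applies. The conditions on $g$ and $g'$ along this chain are then the same as for an endomorphism of $X$.

If the wall is parallel to $\ker\al$, then $B_1s=\al\down B_1$ and $B_2s=B_3$. Let $\Pi$ denote the module of pairs in $S^\al$ that are congruent modulo $h_\al$. Formula \eqref{vartheta} gives
\[
\begin{array}{c|ccc}
B&\al\down B_1&B_1&B_2\\\hline
X(B,\al)&0\oplus S^\al&\Pi&h_\al S^\al\oplus0\\
X'(B,\al)&\Pi&h_\al S^\al\oplus h_\al S^\al&h_\al\Pi
\end{array}
\]
So the conditions along this chain are $g_{B_1},g_{B_2}\in h_\al S^\al$ and $g'_{B_1},g'_{B_2}\in S^\al$.

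The root of the $s$-wall of $wA_0$ is $\pm w\theta$. It follows that $g=h_\theta^r$ and $g'=1$ are morphisms, and that every $z\in I$ satisfies $z_w\in w(h_\theta)S$ for all $w$.

Thus $h_\theta^r\in I$. This element is not in $\m^l\mathcal E+\mathfrak n^2$, because the linear part $w(h_\theta)$ of its components depends on $w$.

Now let $z\in I$, and write $z\equiv x^l+y^r$ modulo $\mathfrak n^2$ with linear elements $x,y\in S$. Then $w^{-1}x+y\in\C h_\theta$ for all $w\in W$. So the span of the vectors $wx-x$ is a $W$-stable subspace of $\C h_\theta$. It is zero, since the component of $\theta$ has rank at least two. Hence $x$ is invariant, $x^l=x^r$, and $z\in\m^r\mathcal E+\mathfrak n^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
(1) Here every alcove is of the form $A_v^-$, so the $\Q_v$ are all the indecomposable objects of $\M$. A morphism between two of them is a family of scalars $(g_A)$, subject to conditions of the forms $g_A\in S^\al$, $g_A\in h_\al S^\al$ and $g_A\equiv g_{\al\up A}\bmod h_\al$. All $w\in W$ satisfy $w(h_\al)=\pm h_\al$ and $w^2=1$. So $(g_A)\mapsto(w_A(g_A))$ is an automorphism of this subcategory. It commutes with translations by $Y$ and interchanges the left and the right action. Hence $\mathscr U'(\Phi,K)\cong\mathscr U(\Phi,K)$, and Theorem \ref{thmA} applies.

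(2) For projective objects $Q,P$ of an abelian category, say that \emph{$Q$ has a loop through $P$} if some composition $Q\to P\to Q$ does not lie in the square of the radical of $\End Q$. Equivalences preserve this property.

The indecomposable projectives of $\rO_\Lam$ and of $\mathscr U(\Phi,K)$ are the reductions of the $\Q(A)$ modulo $\m^r$ and $\m^l$. By Theorem \ref{AF}(2) and (Q1), in both cases
\begin{equation}\label{dim}
\dim\Hom(X,X')=\sum_{\nu\in K}\sum_Bn_X(B)\,n_{X'}(B+\nu).
\end{equation}
In particular $\dim\End X\ge|X|$, with equality for $X=\Q_v$. By Lemma \ref{small}, the minimal dimension of the endomorphism ring of an indecomposable projective is $|W|$, and it is attained exactly at the $\Q_v$. The same holds for $(\Phi',K')$.

Suppose that $F:\rO_\Lam\to\mathscr U(\Phi',K')$ is an equivalence. Then the Weyl groups of $\Phi$ and $\Phi'$ have the same order $N$. Choose $s=s_{\delta-\theta}$ in a component of $\Phi$ of rank at least two. Let $Q_0$ and $P$ be the indecomposable projectives of $\rO_\Lam$ given by $\Q_0$ and $\vartheta_s\Q_0$.

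The restricted Verma factors of $Q_0$ have highest weights in $\Sigma=W\cdot\lam$, and those of $P$ in $\Sigma\cup s\cdot\Sigma$. By \eqref{refl} and regularity, the weights in $s\cdot\Sigma$ do not have the degree of $\lam$. So $P$ has $2N$ distinct factors and $\dim\End P=2N$. Moreover, only $\nu=0$ contributes to the homomorphisms between $Q_0$ and $P$. By the first assertion of Lemma \ref{loop},
\begin{equation}\label{noloop}
Q_0\text{ has no loop through }P .
\end{equation}

Since $\dim\End FP=2N$, Lemma \ref{small} shows that $FP$ is given by $\vartheta_{s'}\Q_{v'}$ for an outer pair $(v',s')$ of $\Phi'$. Let $Q\in\rO_\Lam$ be the projective such that $FQ$ is given by $\Q_{v'}$. Translation by $v'$ is an $S$-linear automorphism of $\KK$ that permutes the wall crossing functors. So the second assertion of Lemma \ref{loop} applies to $(v',s')$. Together with \eqref{dim} it shows that
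\[
\dim\End Q=N,\qquad\dim\Hom(Q,P)\ge N,\qquad Q\text{ has a loop through }P .
\]
It remains to prove $Q\cong Q_0$, which contradicts \eqref{noloop}.

By the first property, $Q$ is given by $\Q_u$ for a special point $u$. Its restricted Verma factors are indexed by the set $\Sigma'=\pi(\St(u))$, which has $N$ elements. By the second property, $\Sigma'\subset\Sigma\cup s\cdot\Sigma$.

The set $\Sigma'$ is stable under the set $J\subset\wS$ of types of walls through $u$. In each component, $J$ is obtained by deleting one special node from the affine Dynkin diagram. In the component of $s$, what remains is connected and has at least two nodes. Hence, whether or not $s$ is the deleted node, $J$ contains a reflection $t\in W$ that does not commute with $s$.

Let $\mu\in\Sigma$. Then $ts\cdot\mu\notin\Sigma$, because $t\in W$ and $s\cdot\mu\notin\Sigma$. The element $sts$ is the reflection in a root with non-zero coefficient of $\delta$, so it changes the degree of $\mu$ by \eqref{refl}. Thus $ts\cdot\mu\notin s\cdot\Sigma$ as well. As $\Sigma'$ is $t$-stable, we conclude that $s\cdot\mu\notin\Sigma'$. So $\Sigma'=\Sigma$, and $Q$ and $Q_0$ are both the projective cover of the simple module with the smallest highest weight in $\Sigma$.
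\end{proof}

\begin{thebibliography}{99}

\bibitem{Abe} N. Abe, \emph{A Hecke action on $G_1T$-modules}, arXiv:1904.11350.

\bibitem{AJS} H. H. Andersen, J. C. Jantzen and W. Soergel, \emph{Representations of quantum groups at a $p$-th root of unity and of semisimple groups in characteristic $p$: independence of $p$}, Ast\'erisque \textbf{220} (1994).

\bibitem{APW} H. H. Andersen, P. Polo and K. Wen, \emph{Injective modules for quantum algebras}, Amer. J. Math. \textbf{114} (1992).

\bibitem{AF1} T. Arakawa and P. Fiebig, \emph{On the restricted Verma modules at the critical level}, Trans. Amer. Math. Soc. \textbf{364} (2012), 4683--4712.

\bibitem{AF2} T. Arakawa and P. Fiebig, \emph{The linkage principle for restricted critical level representations of affine Kac--Moody algebras}, Compos. Math. \textbf{148} (2012).

\bibitem{Ar} S. Arkhipov, \emph{Algebraic construction of contragradient quasi-Verma modules in positive characteristic}, Adv. Stud. Pure Math. \textbf{40} (2004).

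\bibitem{ABBGM} S. Arkhipov, R. Bezrukavnikov, A. Braverman, D. Gaitsgory and I. Mirkovi\'c, \emph{Modules over the small quantum group and semi-infinite flag manifold}, Transform. Groups \textbf{10} (2005).

\bibitem{BY} R. Bezrukavnikov and Z. Yun, \emph{On Koszul duality for Kac--Moody groups}, Represent. Theory \textbf{17} (2013).

\bibitem{DK} C. De Concini and V. G. Kac, \emph{Representations of quantum groups at roots of 1}, Progr. Math. \textbf{92}, Birkh\"auser, 1990.

\bibitem{En} T. J. Enright, \emph{On the fundamental series of a real semisimple Lie algebra: their irreducibility, resolutions and multiplicity formulae}, Ann. of Math. \textbf{110} (1979).

\bibitem{Fi1} P. Fiebig, \emph{Sheaves on affine Schubert varieties, modular representations and Lusztig's conjecture}, J. Amer. Math. Soc. \textbf{24} (2011).

\bibitem{Fi2} P. Fiebig, \emph{On the subgeneric restricted blocks of affine category $\OC$ at the critical level}, arXiv:1206.0683.

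\bibitem{Fi3} P. Fiebig, \emph{Subquotient categories of the affine category $\OC$ at the critical level}, arXiv:1510.09131.

\bibitem{FL} P. Fiebig and M. Lanini, \emph{Sheaves on the alcoves and modular representations II}, arXiv:1801.03958.

\bibitem{Fr} E. Frenkel, \emph{Langlands correspondence for loop groups}, Cambridge University Press, 2007.

\bibitem{FG} E. Frenkel and D. Gaitsgory, \emph{Localization of $\wg$-modules on the affine Grassmannian}, Ann. of Math. \textbf{170} (2009).

\bibitem{KK} V. G. Kac and D. A. Kazhdan, \emph{Structure of representations with highest weight of infinite-dimensional Lie algebras}, Adv. Math. \textbf{34} (1979).

\bibitem{Ku1} J. K\"ubel, \emph{Jantzen sum formula for restricted Verma modules over affine Kac--Moody algebras at the critical level}, arXiv:1212.0150.

\bibitem{Ku2} J. K\"ubel, \emph{Centers for the restricted category $\OC$ at the critical level over affine Kac--Moody algebras}, arXiv:1301.6016.

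\bibitem{Lu} G. Lusztig, \emph{Intersection cohomology methods in representation theory}, Proceedings of the International Congress of Mathematicians (Kyoto, 1990).

\bibitem{MFF} F. G. Malikov, B. L. Feigin and D. B. Fuks, \emph{Singular vectors in Verma modules over Kac--Moody algebras}, Funct. Anal. Appl. \textbf{20} (1986).

\bibitem{Ma} O. Mathieu, \emph{Classification of irreducible weight modules}, Ann. Inst. Fourier \textbf{50} (2000).

\bibitem{So} W. Soergel, \emph{\'Equivalences de certaines cat\'egories de $\g$-modules}, C. R. Acad. Sci. Paris S\'er. I \textbf{303} (1986).

\end{thebibliography}

\end{document}
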